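\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amscd,fullpage}

\newcommand{\prf}{{\bf Proof.}\ }
\newcommand{\eop}{\hfill$\Box$\vspace{1ex}}
\newcommand{\iv}{^{-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ar}[1]{\|\,#1\,\|}

\newtheorem{thm}{\quad Theorem}
\newtheorem{lm}{\quad Lemma}
\newtheorem{cy}{\quad Corollary}

\title{A Short Proof that the Dehn Function\\ of Thompson's Group $F$ is Quadratic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Guba's theorem that Thompson's group $F$ has
quadratic Dehn function. It splits an arbitrary relation into two
relations of at most half the length.
\end{abstract}

Thompson's group $F$ has the finite presentation
\begin{equation}\label{pres}
\langle\,x_0,x_1\mid x_1^{x_0^2}=x_1^{x_0x_1},\
x_1^{x_0^3}=x_1^{x_0^2x_1}\,\rangle,
\end{equation}
where $a^b$ stands for $b\iv ab$. We take two classical facts about it
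from~\cite{CFP}. The proof of the theorem below quotes nothing else.

\begin{enumerate}
\item One can identify $F$ with the group of increasing piecewise linear
homeomorphisms of $[0,1]$ that have finitely many breakpoints, all dyadic,
and slopes in $2^{\mathbb Z}$. We compose maps from left to right.

\item Under this identification $x_0$ maps $[0,\frac14]$,
$[\frac14,\frac12]$, $[\frac12,1]$ linearly onto $[0,\frac12]$,
$[\frac12,\frac34]$, $[\frac34,1]$. The map $x_1$ is the identity on
$[0,\frac12]$ and a rescaled copy of $x_0$ on $[\frac12,1]$.
\end{enumerate}

A {\em word\/} always means a word in $x_0^{\pm1}$, $x_1^{\pm1}$. It is
{\em null\/} if it represents $1$ in $F$. The {\em area\/} of a null word is
the least number of conjugates of relators of~(\ref{pres}) and their
inverses whose product is freely equal to it. This is also the least number
of cells in a van Kampen diagram for the word. If $y$ and $z$ represent the
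same element, we write $\ar{y=z}$ for the area of $yz\iv$. Thus $y$ can be
replaced by $z$ inside any word at a cost of $\ar{y=z}$ relators.

For real $t\ge0$, let $\Phi(t)$ be the largest area of a null word of length
at most $t$. This is the {\em Dehn function}. As usual, $f\preceq g$ means
that $f(n)\le Cg(Cn)+Cn$ for some constant $C$, and $f\sim g$ means that
$f\preceq g\preceq f$. Changing the finite presentation does not change the
$\sim$-class of the Dehn function.

The first upper bound for $\Phi$ was exponential and is due to Gersten
(see~\cite{Gu06}). It was lowered to $n^{\log n}$ by Guba and
Sapir~\cite{GuSa} and to $n^5$ by Guba~\cite{Gu98}, who then found the exact
answer~\cite{Gu06}. Our purpose is to reprove his result.

\begin{thm}[Guba]\label{main}
The Dehn function of $F$ satisfies $\Phi(n)\sim n^2$.
\end{thm}

Zhang extended the theorem to the groups $F_r$ (see~\cite{Mig}). It is an
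input to Migliorini's quadratic bound for Thompson's group $T$~\cite{Mig}
and to Lorrain's bound $n^6$ for $V$~\cite{Lor}. Weis~\cite{Weis} bounds the
homological filling functions of all these groups by polynomials. We know of
no earlier proof of the quadratic bound that is independent
of~\cite{Gu06}. An automatic structure would give one, but according to the
recent preprint~\cite{NA} the group $F$ has none.

Guba passes from standard forms to triangular, rectangular, horizontal and
vertical diagrams. He fills the last two kinds by an explicit recursion with
eight subdiagrams and by a weighted version of that recursion. We use no
normal forms and make no computation with the defining relations. Instead we
read a null word of length $n$ as a closed sequence of rotations of a binary
tree, and we cut all the trees between the same two leaves. This gives two
null words of length at most $n/2$. The annulus between the old loop and the
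new one is divided into $k$ sectors. Each sector is filled by three loops of
length $O(n/k)$ and by letter-by-letter conjugations and commutations. For a
slight variant $\Psi\ge\Phi$ of the Dehn function we obtain
\begin{equation}\label{rec}
\Psi(n)\le2\Psi(n/2)+Dk\,\Psi(Dn/k)+D_kn^2,
\end{equation}
where $D$ does not depend on $k$. One large value of $k$ then gives the
theorem, and no constant has to be computed.

Several ingredients are known. Shifted copies of diagrams, rectangles of
commutation, and a recursion that shrinks the sum of the squared sizes all
appear in~\cite{Gu06}. Absorbing a term $k\Phi(Cn/k)$ by taking $k$ large is
Gromov's trick, as used by Cornulier and Tessera~\cite{CoTe}. The comparison
of word length with the number of carets, and the resulting fact that
$F\times F$ is undistorted in $F$, can be found in~\cite{Bur,BCS,ClTa}; we
reprove what we need. Our cut is the move-to-root operation of Allen and
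Munro~\cite{AM}. Projections that do not lengthen sequences of rotations go
back to Sleator, Tarjan and Thurston~\cite{STT}, and a $1$-Lipschitz
quasi-retraction of $F$ onto $F\times F$ is constructed in~\cite{QR}. So we
claim no novelty for the projection itself. Our contribution is to use it at
a median position and to fill the annulus between a loop and its projection.

Section~\ref{Trees} sets up the notation and reduces the theorem to a
splitting property of null words. Section~\ref{Ann} makes the cut and
reduces this property to an estimate for one sector, Lemma~\ref{sector}.
Section~\ref{Conj} shows how to pass a short word through a long one. In
Section~\ref{Sect} we choose the sides of the sectors so that this applies,
which finishes the proof.

By a theorem of Papasoglu~\cite{Pap}, in a finitely presented group with
quadratic Dehn function every null word of length $n$ bounds a van Kampen
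diagram of diameter $O(n)$. So the corollary drawn in~\cite{Gu06} follows as
well.

\begin{cy}
The group $F$ has linear isodiametric function.
\end{cy}

\section{Trees and Moves}
\label{Trees}

An {\em address\/} is a finite string of zeros and ones; the empty address
is $\eps$. Put $I_\eps=[0,1]$, and let $I_{p0}$ and $I_{p1}$ be the left and
right halves of $I_p$. For $f\in F$, let $\psi_p(f)$ be the rescaled copy of
$f$ on $I_p$, extended by the identity. Then $\psi_p$ is an endomorphism of
$F$, and $\psi_p(\psi_q(f))=\psi_{pq}(f)$.

We say that $g\in F$ {\em takes $p$ to $q$\/} if it maps $I_p$ linearly onto
$I_q$. In this case $g$ takes $pv$ to $qv$ for every $v$, the element
$\psi_r(g)$ takes $rp$ to $rq$ for every $r$, and
\begin{equation}\label{conjF}
\psi_p(f)=g\,\psi_q(f)\,g\iv\qquad\mbox{for all }f\in F.
\end{equation}
The {\em type\/} $\bar p$ of an address $p$ is the one of the four addresses
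$\eps$, $0$, $1$, $10$ that involves the same set of digits as $p$. It
records which endpoints of $[0,1]$ lie in $I_p$. Hence $\bar p=\bar q$
whenever some element takes $p$ to $q$.

A {\em tree\/} is a finite rooted binary tree, or equivalently a complete
bracketing of its row of leaves. Its vertices are named by addresses, and
those that are not leaves are called {\em carets}. We write $(XY)$ for the
tree with left subtree $X$ and right subtree $Y$. If $T$ and $T'$ have
equally many leaves, let $[T,T']\in F$ be the element that takes the $i$th
leaf of $T$ to the $i$th leaf of $T'$ for all $i$. It does not change if we
attach the same tree to the $i$th leaf of both. Clearly
$[T,T'][T',T'']=[T,T'']$, and $[T,T']=1$ only if $T=T'$.

The letters act on trees by the {\em moves}
\begin{equation}\label{moves}
x_0\colon\ ((XY)Z)\to(X(YZ)),\qquad
x_1\colon\ (W((XY)Z))\to(W(X(YZ))),
\end{equation}
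and their inverses act by the reverse moves. Here the {\em blocks\/} $W$,
$X$, $Y$, $Z$ are arbitrary trees. A word {\em moves $T$ to $T'$\/} if its
letters can be applied in turn, starting from $T$ and ending at $T'$. Such a
word represents $[T,T']$.

\begin{lm}\label{trees}
a) Every word of length $m$ can be applied to some tree with at most $3m$
carets.

b) If $T$ and $T'$ have $N$ carets each, then some word of length at most
$6N$ moves $T$ to $T'$.

c) For every address $p$ there is a word $e_p$ of length at most $6|p|$ that
takes $p$ to $\bar p$.
\end{lm}

\prf a) Start with a single leaf. Each letter requires at most three carets
to be present. Attach the missing ones to the current tree, and at the
corresponding leaves of all earlier trees. The earlier moves remain moves.

b) Let $N\ge1$. It is enough to move $T$ in at most $3N$ steps to the left
comb, that is, to the tree with all its carets on the leftmost branch. First
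apply $x_0$ until the left subtree is a leaf, which takes at most $N$ steps.
Then, as long as the tree has the form $(W(XY))$, apply $x_0\iv$ if $X$ is a
leaf and $x_1$ otherwise. The left subtree stays a left comb, and each
$x_0\iv$ enlarges it. The number of carets on the two outer branches is
increased by $x_1$ and preserved by $x_0\iv$. So each of these two letters
is used at most $N$ times, and the process ends at the left comb.

c) The smallest tree $T$ having $p$ as a leaf has $|p|$ carets. According to
the type of $p$, rebracket its leaves as $\bullet$, $(\bullet\,Y)$,
$(X\,\bullet)$ or $(X(\bullet\,Y))$, where $\bullet$ is the leaf $p$. Apply
b) to $T$ and this new tree. \eop

Fix the words $e_p$. Also fix words for the four elements $\psi_i(x_j)$,
$i,j\in\{0,1\}$. This turns $\psi_0$ and $\psi_1$ into substitutions on
words. We define $\psi_p$ on words by composing them, so that
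$\psi_p(\psi_q(z))$ and $\psi_{pq}(z)$ are the same word.

Call an address {\em short\/} if its length is at most $10$. For short $p$,
$q$ and words $y$, $z$ we have
\begin{gather}
|\psi_p(z)|=O(|z|),\qquad
\ar{\psi_p(y)=\psi_p(z)}=O(\ar{y=z})\quad\mbox{if $y=z$ in $F$},\label{E1}\\
\ar{\psi_p(z)=e_p\,\psi_{\bar p}(z)\,e_p\iv}=O(|z|),\label{E2}\\
\ar{\psi_p(y)\psi_q(z)=\psi_q(z)\psi_p(y)}=O(|y|\,|z|)\quad
\mbox{if $I_p$, $I_q$ have disjoint interiors}.\label{E3}
\end{gather}
Indeed, proceed one relator, one letter or one pair of letters at a time.
Only finitely many relations of $F$ are ever used, so their areas are
bounded. Here and below the constants in $O(\cdot)$ are absolute, and those
in $O_k(\cdot)$ depend only on $k$. In particular, $\Phi(O(m))$ means
$\Phi(Cm)$ with an absolute constant $C$.

\begin{lm}\label{Dehn}
Suppose that for all integers $n\ge k\ge1$ and every null word $w$ of length
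$n$ there are null words $w_0$, $w_1$ of length at most $n/2$ and a word
$\sigma$ such that
\begin{equation}\label{split}
\ar{w=\sigma\,\psi_0(w_0)\psi_1(w_1)\,\sigma\iv}\le3k\,\Phi(O(n/k))+O_k(n^2).
\end{equation}
Then $\Phi(n)\sim n^2$.
\end{lm}

\prf Let $\Psi(t)$ be the largest area of a word $\psi_r(w)$, where $r$ is
one of the four types and $w$ is null of length at most $t$. Taking $r=\eps$
shows that $\Phi\le\Psi$.

Let $|w|=n\ge k$, and apply $\psi_r$ to the equation in~(\ref{split}).
By~(\ref{E1}), its area grows by at most an absolute factor. The right side
becomes a conjugate of $\psi_{r0}(w_0)\psi_{r1}(w_1)$. By~(\ref{E2}), each of
these two factors has area at most $\Psi(n/2)+O(n)$. So the area of
$\psi_r(w)$ is bounded by the right side of~(\ref{rec}), where $D\ge1$ is
absolute and $D_k$ depends only on $k$.

Now fix $k\ge4D^3$ and put $K=\max(4D_k,\Psi(k))$. We show by induction on
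$n=|w|$ that each $\psi_r(w)$ has area at most $Kn^2$. This is clear for
$n\le k$. For $n>k$, both $n/2$ and $Dn/k$ are less than $n$, so the area is
at most
$$
\frac12Kn^2+\frac{D^3}kKn^2+D_kn^2\le Kn^2.
$$
Hence $\Phi(n)\le Kn^2$.

The lower bound is standard and does not need the hypothesis. Consider the
homomorphism $\chi(f)=(\log_2f'(0),\log_2f'(1))$ from $F$ to ${\mathbb Z}^2$.
It sends a null word to a closed polygonal line in the plane. The signed
area of this line is additive, and it is invariant under conjugation and
free reduction. So its absolute value is at most a constant times the area
of the word. The words $a=\psi_0(x_0)$ and $b=\psi_1(x_0)$ commute in $F$,
and $\chi(a)=(1,0)$, $\chi(b)=(0,-1)$. Thus $a^nb^na^{-n}b^{-n}$ is a null
word of length $O(n)$ and signed area $\pm n^2$. Therefore
$n^2\preceq\Phi(n)$. \eop

\section{Annular Diagrams}
\label{Ann}

It remains to prove~(\ref{split}). Fix integers $n\ge k\ge1$ and a null word
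$w=a_1\cdots a_n$, where the $a_t$ are letters. By Lemma~\ref{trees}\,a),
there are trees $T_0,\ldots,T_n$ with $N\le3n$ carets each such that $a_t$
moves $T_{t-1}$ to $T_t$. Since $w$ is null, $T_n=T_0$.

Number the {\em gaps\/} between consecutive leaves $1,\ldots,N$ from left to
right, and let $c$ be one of them. For a tree $T$, let $T^L$ be the
bracketing induced on the leaves to the left of $c$. It is obtained by
erasing the other leaves and the brackets that become redundant. Define
$T^R$ in the same way on the right. The {\em cut\/} of $T$ at $c$ is
$$
T^*=(T^L\,T^R).
$$
For example, the cut of $((1(23))(45))$ between the leaves $2$ and $3$ is
$((12)(3(45)))$.

\begin{lm}\label{cut}
For a suitable $c$, the elements $[T_{t-1}^*,T_t^*]$ are represented by
words $b_t$ of length $O(1)$ such that
$$
\ar{b_1\cdots b_n=\psi_0(w_0)\psi_1(w_1)}=O(n^2),
$$
where $w_0$ and $w_1$ are null words of length at most $n/2$.
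\end{lm}

\prf Consider the $t$th move in the notation of~(\ref{moves}), and let
$i_t<j_t$ be the gaps at the two ends of its block $Y$. If any one of $X$,
$Y$, $Z$ is erased completely, then the two sides of the move become the
same tree. There are three cases.

a) $j_t<c$. Then $T^R$ contains no leaves of $Y$, so it does not change. All
blocks have leaves in $T^L$, so $T^L$ undergoes the move $a_t$. Put
$b_t=\psi_0(a_t)$.

b) $i_t\le c\le j_t$. Then $T^L$ contains no leaves of $Z$, and $T^R$
contains no leaves of $X$. Neither tree changes. Let $b_t$ be empty.

c) $c<i_t$. Then $T^L$ contains no leaves of $Y$, so it does not change.
Each of $X$, $Y$, $Z$ has leaves in $T^R$, so $T^R$ undergoes a move $a_t'$.
Here $a_t'=a_t$, except that $x_1^{\pm1}$ becomes $x_0^{\pm1}$ if $W$ is
erased completely. Put $b_t=\psi_1(a_t')$.

Let $w_0$ consist of the letters $a_t$ from case a), and let $w_1$ consist of
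the letters $a_t'$ from case c), in their order. These words move $T_0^L$
and $T_0^R$ to themselves, so they are null. By~(\ref{E3}), sorting
$b_1\cdots b_n$ into $\psi_0(w_0)\psi_1(w_1)$ costs $O(n^2)$.

Finally, take for $c$ a median of $i_1,\ldots,i_n$. Each of the inequalities
$i_t<c$ and $c<i_t$ then holds for at most $n/2$ values of $t$. Hence
$|w_0|,|w_1|\le n/2$. \eop

Fix this $c$. The loops $w$ and $b_1\cdots b_n$ bound an annulus whose radii
are the elements $[T_t,T_t^*]$. Let us describe these elements.

The {\em address of a gap\/} in $T$ is the last common ancestor $u$ of the
two leaves next to it. The tree $T$ is obtained by attaching trees to the
leaves of the smallest tree with a caret at $u$. Each attached tree lies on
one side of the gap and stays intact in $T^*$. So $[T,T^*]$ depends only on
$u$, and we denote it by $s_u$. The smallest tree has $|u|+1$ carets. By
Lemma~\ref{trees}\,b), we can fix a word $\tau_u$ for $s_u$ with
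$|\tau_u|\le6(|u|+1)$.

We have $s_\eps=1$ and
\begin{equation}\label{coc}
s_{pv}=\psi_p(s_v)\,s_p.
\end{equation}
To see this, let the gap have address $pv$ in $T$, and let $M$ be the
subtree at $p$. Replacing $M$ by its cut $M^*$ gives a tree $U$ with
$[T,U]=\psi_p(s_v)$. The gap has address $p$ in $U$. The replacement does
not affect the induced bracketings, so $U^*=T^*$ and $[U,T^*]=s_p$.

Let $u_t$ be the address of $c$ in $T_t$, and put $\ell=\lceil n/k\rceil$.
Then $\ell\le2n/k$ and $|u_t|\le3n\le3k\ell$. The following estimate for a
sector of the annulus will be proved in Section~\ref{Sect}.

\begin{lm}\label{sector}
The elements $s_u$ can be represented by words $\sigma_u$ such that
$$
\ar{a_{t+1}\cdots a_{t'}\,\sigma_{u_{t'}}=\sigma_{u_t}\,b_{t+1}\cdots b_{t'}}
\le3\Phi(O(\ell))+O_k(\ell^2)
$$
whenever $0\le t\le t'\le n$ and $t'-t\le\ell$.
\end{lm}

Assume this for the moment, and put $\sigma=\sigma_{u_0}=\sigma_{u_n}$.
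Divide $w$ into at most $k$ subwords of length at most $\ell$. Applying
Lemma~\ref{sector} to each of them, from right to left, converts $w\sigma$
into $\sigma b_1\cdots b_n$. The cost is at most
$3k\,\Phi(O(n/k))+O_k(n^2)$. Together with Lemma~\ref{cut}, this
gives~(\ref{split}). Thus Theorem~\ref{main} follows from
Lemma~\ref{sector}.

\section{Conjugation Diagrams}
\label{Conj}

We need to estimate the area of relation~(\ref{conjF}). The point of the
next lemma is that the length of $z$ does not enter the argument of $\Phi$.

\begin{lm}\label{conj}
Let $p$, $q$ be short addresses, and let $h$ be a word of length at most
$m$ that takes $p$ to $q$, where $m\ge1$. Then for every word $z$
$$
\ar{\psi_p(z)\,h=h\,\psi_q(z)}\le2\Phi(O(m))+O(m|z|).
$$
\end{lm}

\prf Let $r=\bar p=\bar q$. The word $f=e_p\iv he_q$ has length $O(m)$. It
takes $r$ to $r$, so it acts as the identity on $I_r$.

Suppose that $r=10$. By Lemma~\ref{trees}\,a), $f$ represents an element
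$[T,T']$ where the trees have $O(m)$ carets. After attaching at most two
carets we may assume that $T=(X(YZ))$. Since $f$ fixes $\frac12$ and
$\frac34$, we have $T'=(X'(Y'Z'))$, with equally many leaves in
corresponding subtrees. Hence $f=\psi_0([X,X'])\,\psi_{11}([Z,Z'])$ in $F$.
By Lemma~\ref{trees}\,b), $f$ is equal in $F$ to a word
$$
y=\psi_0(y_1)\,\psi_{11}(y_2),\qquad|y_1|,|y_2|=O(m).
$$
For $r=0$ or $r=1$, the same argument with $T=(XY)$ gives $y=\psi_1(y_1)$ or
$y=\psi_0(y_1)$, respectively. For $r=\eps$ we have $f=1$ in $F$, and we let
$y$ be empty.

In every case~(\ref{E3}) allows us to commute $y$ with $\psi_r(z)$ at cost
$O(m|z|)$. Now transform
\begin{align*}
\psi_p(z)\,h&\ \to\ \psi_p(z)\,e_p\,y\,e_q\iv
\ \to\ e_p\,\psi_r(z)\,y\,e_q\iv
\ \to\ e_p\,y\,\psi_r(z)\,e_q\iv\\
&\ \to\ e_p\,y\,e_q\iv\,\psi_q(z)\ \to\ h\,\psi_q(z).
\end{align*}
The first and last steps use the relation $h=e_pye_q\iv$, of length $O(m)$,
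so each costs at most $\Phi(O(m))$. The second and fourth steps cost
$O(|z|)$ by~(\ref{E2}). The third is the commutation. \eop

\section{Sector Diagrams}
\label{Sect}

A word of length $\ell$ alters only the first $O(\ell)$ digits of the
address of $c$. We therefore build $\sigma_u$ from pieces of $u$ of length
$\ell$, counted from the {\em end\/} of $u$. Two neighbouring radii will
then contain copies of the same long word.

Let $\sigma_\eps$ be empty. A nonempty address has a unique factorization
$pv$ in which $1\le|p|\le\ell$ and $\ell$ divides $|v|$. Define recursively
\begin{equation}\label{sig}
\sigma_{pv}=e_p\,\psi_{\bar p}(\sigma_v)\,e_p\iv\,\tau_p.
\end{equation}
By~(\ref{conjF}) and~(\ref{coc}), the word $\sigma_u$ represents $s_u$ for
every $u$. The words $e_p$ and $\tau_p$ in~(\ref{sig}) have length
$O(\ell)$, so $|\sigma_{pv}|\le C(|\sigma_v|+\ell)$ with an absolute
constant $C\ge1$. By induction on $j$,
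\begin{equation}\label{len}
|\sigma_u|\le(2C)^j\ell\qquad\mbox{if }|u|\le j\ell.
\end{equation}
The exponential factor is harmless, since we only need $j\le3k$.

\begin{lm}\label{nest}
Let $\ell$ divide $|v|$, and let $|p|\le j\ell$, where $0\le j\le5$. Then
the word $\sigma_{pv}$ has the form $\alpha\,\psi_q(\sigma_v)\,\beta$, where
$|q|\le2j$, the word $\alpha$ takes $p$ to $q$, and
$|\alpha|,|\beta|=O(\ell)$.
\end{lm}

\prf We use induction on $j$. If $p$ is empty, let $\alpha$, $\beta$, $q$ be
empty. Otherwise write $p=p_1p_2$, where $1\le|p_1|\le\ell$ and $\ell$
divides $|p_2|$. Then $|p_2|\le(j-1)\ell$, so we already have a decomposition
$\sigma_{p_2v}=\alpha_2\,\psi_{q_2}(\sigma_v)\,\beta_2$. Let $r$ be the type
of $p_1$. By~(\ref{sig}), we can take
$$
\alpha=e_{p_1}\psi_r(\alpha_2),\qquad q=rq_2,\qquad
\beta=\psi_r(\beta_2)\,e_{p_1}\iv\,\tau_{p_1}.
$$
Here $e_{p_1}$ takes $p_1p_2$ to $rp_2$, and $\psi_r(\alpha_2)$ takes $rp_2$
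to $rq_2$. The induction has at most five steps, so the lengths of $\alpha$
and $\beta$ are $O(\ell)$ with an absolute constant. \eop

{\bf Proof of Lemma~\ref{sector}.}\ Write $g=a_{t+1}\cdots a_{t'}$,
$b=b_{t+1}\cdots b_{t'}$, $T=T_t$, $T'=T_{t'}$, $u=u_t$ and $u'=u_{t'}$.
Then $g$ moves $T$ to $T'$, the word $b$ represents $[T^*,(T')^*]$, and
$|g|\le\ell$, $|b|=O(\ell)$. The equation $g\sigma_{u'}=\sigma_ub$ holds in
$F$, because both sides represent $[T,(T')^*]$.

If $|u|,|u'|<3\ell$, then this equation has length $O(\ell)$ by~(\ref{len}),
so its area is at most $\Phi(O(\ell))$. Otherwise we may assume that
$|u|\ge3\ell$, exchanging $T$ with $T'$ and inverting $g$ and $b$ if
necessary. Write $u=pv$, where $3\ell\le|p|<4\ell$ and $\ell$ divides $|v|$.
Let $M$ be the subtree of $T$ at $p$.

In a move~(\ref{moves}) or its reverse, a subtree rooted at depth at least
$3$ lies inside a block. It is therefore carried along intact, and its depth
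changes by at most $1$. Before each of the moves of $g$, the root of $M$ has
depth at least $3\ell-(\ell-1)\ge3$. Hence $M$ arrives intact at a vertex
$p'$ of $T'$ with $|p'|\le5\ell$, and $g$ takes $p$ to $p'$. The gap $c$ has
address $v$ inside $M$, so $u'=p'v$.

Lemma~\ref{nest} now gives
$$
\sigma_u=\alpha\,\psi_q(\sigma_v)\,\beta,\qquad
\sigma_{u'}=\alpha'\,\psi_{q'}(\sigma_v)\,\beta',
$$
where $q$ and $q'$ are short, $\alpha$ takes $p$ to $q$, and $\alpha'$ takes
$p'$ to $q'$. The word $h=\alpha\iv g\alpha'$ has length $O(\ell)$ and takes
$q$ to $q'$. Two copies of $h$ divide the sector into three parts:
$$
\begin{CD}
\bullet @>{\alpha}>> \bullet @>{\qquad\psi_q(\sigma_v)\qquad}>> \bullet
@>{\beta}>> \bullet\\
@V{g}VV @V{h}VV @VV{h}V @VV{b}V\\
\bullet @>>{\alpha'}> \bullet @>>{\qquad\psi_{q'}(\sigma_v)\qquad}> \bullet
@>>{\beta'}> \bullet
\end{CD}
$$
The boundary of the left part is freely trivial. For the middle part, note
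that $|v|\le3k\ell$, so $|\sigma_v|=O_k(\ell)$ by~(\ref{len}). By
Lemma~\ref{conj}, this part has area at most $2\Phi(O(\ell))+O_k(\ell^2)$.
The boundary of the right part is null, since the boundaries of the whole
sector and of the other two parts are. It has length $O(\ell)$, so its area
is at most $\Phi(O(\ell))$. Adding the three areas proves
Lemma~\ref{sector}, and with it Theorem~\ref{main}. \eop

The order of the leaves is used in an essential way in Lemma~\ref{cut}: it
ensures that a move survives on at most one side of the cut. When leaves may
be permuted, a move can survive on both sides. So the argument does not
apply as it stands to Thompson's group $V$, whose Dehn function is
conjectured to be quadratic as well (see~\cite{Mig,Weis}).

\end{document}
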